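\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\volt}{volt}
\DeclareMathOperator{\lv}{LinkVol}
\DeclareMathOperator{\sys}{sys}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{On minimisers of the link volume of 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The link volume of a closed 3--manifold $M$ is the least value of $p\cdot\vol(S^3\setminus L)$ over all $p$--fold coverings $M\to S^3$ branched along a hyperbolic link $L$. It is computed for the cyclic branched covers of large order of every hyperbolic link, which gives the first values for hyperbolic manifolds. Every $d\ge2$ is shown to be the degree of the minimising coverings of some manifold. Moreover, a homological obstruction to bounded link volume is found, and it is shown that the link volume of a manifold cannot be bounded in terms of that of a double cover. These results answer questions of Rieck, Yamashita and Murakami.
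\end{abstract}

\maketitle

\section{Introduction}

Every closed, orientable 3--manifold $M$ covers $S^3$ with branch set a hyperbolic link. Rieck and Yamashita~\cite{RY13} measure the efficiency of such descriptions by the \emph{link volume}
\[
\lv(M)=\min\big\{\,p\cdot\vol(S^3\setminus L)\;\mid\; M\to S^3 \text{ has degree $p$ and hyperbolic branch link $L$}\,\big\}.
\]
They point out in~\cite{RY16} that its value is not known for any hyperbolic manifold. Apart from the problem of finding an algorithm for it, the following questions are raised in~\cite{RY13}.
\begin{enumerate}
\item[(A)] Which links occur as branch sets of minimising coverings?
\item[(B)] Can the least degree of a minimising covering be arbitrarily large? Does every degree occur?
\item[(C)] (Murakami) If $N\to M$ is a $q$--fold unbranched cover, then $\lv(N)\le q\lv(M)$. How good is this bound, even for $q=2$?
\item[(D)] Can two hyperbolic manifolds have the same link volume and different volumes, or the same volume and different link volumes?
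\end{enumerate}
Here we answer all four.

Our method comes from the work of Kegel, Ray, Spreer, Thompson and Tillmann~\cite{KRSTT} on the \emph{topological volume} $\volt(M)$ of~\cite{BBBMP}, which is the least volume of a hyperbolic link complement in $M$. They choose a minimising link without knowing what it is, and then constrain it using J\o rgensen--Thurston theory and the loss of volume under Dehn filling. The preimage of a branch link is a hyperbolic link of volume $p\cdot\vol(S^3\setminus L)$. So link volume is a constrained form of topological volume, and the same strategy applies to it. Our answer to (B) is built from a volume minimiser in the thickened torus, which we never need to identify.

\subsection*{Related work}
Remigio-Ju\'arez and Rieck~\cite{RR} compute the link volume of a family of prism manifolds, and deduce that it is not finite-to-one. Rieck and Yamashita prove a structure theorem for manifolds of bounded link volume in~\cite{RY13}, which is the first step of our Proposition~\ref{prop:structure}. In~\cite{RY16} they show, by a detailed study of cosmetic surgery, that link volume is not bounded in terms of hyperbolic volume. Their main result is essentially the one-cusped case of Theorem~\ref{thm:obstruction} below. The idea of recognising the axis of a cyclic branched cover as a short geodesic goes back to Kojima~\cite{Koj}.

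\subsection*{Our contributions}
Section~\ref{sec:basic} collects definitions and tools. In Section~\ref{sec:bounds} we describe the links whose complements have volume close to that of the ambient manifold. This leads to exact values in Section~\ref{sec:exact}. Write $\Sigma_n(L)$ for the $n$--fold cyclic branched cover of an oriented link $L$.

\begin{theorem}\label{thm:cyclic}
Let $L\subset S^3$ be a hyperbolic link. There is $n_0$, depending only on $S^3\setminus L$, such that for all $n\ge n_0$ the manifold $\Sigma_n(L)$ is hyperbolic and
\[
\lv(\Sigma_n(L))=n\cdot\vol(S^3\setminus L).
\]
For the figure eight knot one can take $n_0=1500$.
\end{theorem}

So the answer to (A) is that every hyperbolic link occurs. The next three theorems answer (B), (C) and (D).

\begin{theorem}\label{thm:degree}
For every $d\ge2$ there is a closed 3--manifold all of whose minimising coverings have degree $d$. For $d\ge3$ it can be chosen hyperbolic.
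\end{theorem}

\begin{theorem}\label{thm:covers}\hfill
\begin{enumerate}
\item For every $q$ there is a $q$--fold cover $N\to M$ of closed hyperbolic 3--manifolds with $\lv(N)=q\lv(M)$.
\item There are double covers $N_k\to M_k$ of closed hyperbolic 3--manifolds such that $\lv(N_k)$ is bounded and $\lv(M_k)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:compare}\hfill
\begin{enumerate}
\item There are infinitely many closed hyperbolic 3--manifolds with the same link volume and pairwise different volumes.
\item There are infinitely many pairs of closed hyperbolic 3--manifolds with the same volume and different link volumes.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:degree} and~\ref{thm:covers}(2) are proved in Section~\ref{sec:torus}. They rest on the description of sequences of bounded link volume in Section~\ref{sec:bounded}, which also gives the following. Call a sequence of slopes on a torus \emph{deep} if it leaves every bounded subset of the Farey graph.

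\begin{theorem}\label{thm:obstruction}
Let $X$ be a cusped hyperbolic 3--manifold with a cusp $T$ such that $H_1(T;\Q)\to H_1(X;\Q)$ is not injective. If the filling slopes $s_k$ are deep on every cusp, then $\lv(X(s_k))\to\infty$.
\end{theorem}

The examples in Section~\ref{sec:torus} show that the homological hypothesis cannot be dropped.

\section{Definitions and tools}\label{sec:basic}

All 3--manifolds are orientable, and hyperbolic ones are complete of finite volume. We do not distinguish a cusped manifold from its compact core.

\subsection{Presentations}
A \textbf{presentation} of a closed manifold $M$ is a covering $f\colon M\to S^3$ branched along a hyperbolic link $L$. If $f$ has degree $p$ and $J=f^{-1}(L)$, then its \textbf{cost} is
\[
p\cdot\vol(S^3\setminus L)=\vol(M\setminus J).
\]
A presentation of cost $\lv(M)$ is a \textbf{minimiser}. One might also allow components of $L$ over which $f$ is unramified. This does not affect our results: the lower bounds allow such components, and the presentations we construct have none.

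\subsection{J\o rgensen--Thurston theory}
We use the following facts; see~\cite[Chapters 5 and 6]{Thu} and~\cite{Gro}.
\begin{enumerate}
\item[(JT1)] The set of volumes of hyperbolic 3--manifolds is well-ordered. Every sequence of bounded volume has a subsequence obtained from a single hyperbolic manifold by filling a fixed, possibly empty, set of cusps along slopes tending to infinity.
\item[(JT2)] Such fillings are eventually hyperbolic, and their volumes converge to that of the unfilled manifold, strictly from below if some cusp is filled. The cores are geodesics whose lengths tend to zero, and the lengths of all other primitive closed geodesics stay bounded away from zero. Sufficiently long non-primitive classes give hyperbolic orbifolds of smaller volume.
\item[(JT3)] If at least one cusp of a hyperbolic manifold $X$ is filled, along any slope, then every hyperbolic piece of the result has volume less than $\vol(X)$.
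\end{enumerate}
By (JT1), every closed manifold has a minimiser.

\subsection{Effective estimates}
For a non-zero class $s_i$ in the first homology of a cusp torus, let $Q(s_i)$ be its squared Euclidean length divided by the area of the torus. For a tuple $s=(s_1,\dots,s_r)$, define $Q(s)$ by $1/Q(s)=\sum 1/Q(s_i)$.

\begin{theorem}[Hodgson--Kerckhoff]\label{thm:HK}
Let $s$ consist of one non-zero integral class on each cusp of a hyperbolic manifold $X$, with $Q(s)\ge100$. Then $X(s)$ is a hyperbolic orbifold in which the cores are geodesics, and
\[
\frac{\pi^2}{Q(s)+8}\le\vol(X)-\vol(X(s))\le\frac{\pi^2}{Q(s)-8}.
\]
If all $s_i$ are primitive, then the cores have total length at most $2\pi/(Q(s)-29)$.
\end{theorem}

This is~\cite[Theorems 1.2 and 5.12]{HK} with rounded constants. The volume bounds are evaluated numerically in~\cite[\S2]{HM}, and the length bound in~\cite[Corollary 6.13]{FPS}.

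\begin{theorem}[{Futer--Purcell--Schleimer~\cite[Corollary 7.20]{FPS}}]\label{thm:FPS}
Let $A\cup\gamma$ be a geodesic link in a hyperbolic 3--manifold $M$, where $\gamma$ is connected and each of $A$ and $\gamma$ has length at most $0.0735$. Then $\gamma$ is isotopic to a closed geodesic of $M\setminus A$ of less than twice its length.
\end{theorem}

\section{Bounds on link volume}\label{sec:bounds}

Let $M$ be closed and hyperbolic. The \textbf{excess} of a non-empty hyperbolic link $J\subset M$ is $e(J)=\vol(M\setminus J)-\vol(M)>0$. Throughout, $\delta=0.024$.

\subsection{Links of small excess}

\begin{lemma}\label{lem:excess}
Suppose $e(J)\le\delta$, and let $s$ be the tuple of meridians of $J$. Then $Q(s)\ge 9/e(J)$, and a homeomorphism of $M$ takes $J$ to a geodesic link of length at most $e(J)$.
\end{lemma}

\begin{proof}
Let $X=M\setminus J$, and suppose first that $Q(s)<100$. The least integer $m$ with $m^2Q(s)\ge100$ satisfies $m^2Q(s)<400$. By Theorem~\ref{thm:HK}, the orbifold $X(ms)$ is hyperbolic, of volume at most $\vol(X)-\pi^2/408$. Its underlying space is $M$, so a $k$--fold manifold cover of it maps to $M$ with degree $k$. By the Gromov--Thurston inequality for mapping degrees, $\vol(M)\le\vol(X(ms))$. Hence $e(J)\ge\pi^2/408>\delta$, a contradiction.

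So $Q(s)\ge100$, and Theorem~\ref{thm:HK} gives $Q(s)\ge\pi^2/e(J)-8\ge9/e(J)$. The cores in $X(s)$ are geodesics of total length at most $2\pi e(J)/(9-29\delta)\le e(J)$. Mostow rigidity provides the homeomorphism.
\end{proof}

\begin{proposition}\label{prop:sublink}
Let $s$ be a tuple of slopes on all cusps of a hyperbolic manifold $X$, with
\[
Q(s)\ge420\qquad\text{and}\qquad \frac{2\pi^2}{Q(s)-8}<\sys(X).
\]
Let $M=X(s)$, with core link $A$. Then $M$ is hyperbolic, and every non-empty hyperbolic link $J\subset M$ with $\vol(M\setminus J)\le\vol(X)$ is taken to a sublink of $A$ by a homeomorphism of $M$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:HK}, $M$ is hyperbolic, $A$ is a geodesic link of length less than $\delta$, and $e(J)\le e(A)\le\pi^2/(Q(s)-8)\le\delta$. By Lemma~\ref{lem:excess} we may assume that $J$ is geodesic of length at most $e(A)$. Suppose a component $\gamma$ of $J$ is not a component of $A$. Since $0.104$ is a Margulis number~\cite{Mey}, $\gamma$ is disjoint from $A$. Theorem~\ref{thm:FPS} then gives a closed geodesic in $X$ of length less than $2e(A)<\sys(X)$, which is impossible.
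\end{proof}

\subsection{A lower bound in terms of the degree}

\begin{proposition}\label{prop:gap}
Every presentation of degree $p$ of a closed hyperbolic manifold $M$ has cost greater than $\vol(M)+\delta/p$.
\end{proposition}

\begin{proof}
Let $L$ be the branch link, with meridians $\mu=(\mu_i)$, and let $J$ be its preimage, with meridians $s$. We may assume $e(J)\le\delta$. Consider a cusp of $M\setminus J$ that covers the $i$--th cusp of $S^3\setminus L$ with degree $b\le p$. Its meridian maps to $a\mu_i$ for some $a\le b$, so it has $Q$--value $a^2Q(\mu_i)/b\le p\,Q(\mu_i)$. Hence $Q(s)\le p\,Q(\mu)$. Since $S^3$ is not hyperbolic, $Q(\mu)<100$. Lemma~\ref{lem:excess} now gives $9/e(J)<100p$, so $e(J)>\delta/p$.
\end{proof}

\section{Branched covers of large order}\label{sec:exact}

\subsection{Exact values}

\begin{theorem}\label{thm:regular}
For every hyperbolic manifold $E$ there is a constant $C$ with the following property. Let $L\subset S^3$ be a link with complement $E$, and let $f\colon M\to S^3$ be a regular covering of degree $qn$ branched along $L$. Suppose that every component of $L$ has connected preimage and ramification index $n$, and that $n\ge Cq^2$. Then $M$ is hyperbolic and $\lv(M)=qn\vol(E)$.
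\end{theorem}

\begin{proof}
Let $r$ be the number of cusps of $E$, and let $Q_0$ be the least value of $Q$ on a slope of $E$. Let $k=\vol(E)/v_0$, where $v_0>0$ is a lower bound for the volumes of hyperbolic 3--orbifolds. Put $A=f^{-1}(L)$ and $X=M\setminus A$, and let $\mu_i$ and $s_i$ be the meridians of $L$ and $A$. Then $Q(s_i)=nQ(\mu_i)/q$, so $Q(s)\ge nQ_0/(qr)$. Also $\sys(X)\ge\sys(E)$. We can therefore choose $C$, depending only on $E$, so that:
\begin{itemize}
\item Proposition~\ref{prop:sublink} applies to $X$ and $s$;
\item $e(A)\le\delta/(rqk)$, by Theorem~\ref{thm:HK};
\item $n>\max\{6,k\}$, and filling any set of cusps of $E$ along $n$--th multiples of slopes gives a hyperbolic orbifold of volume at most $\vol(E)$.
\end{itemize}

Take a minimiser of $M$, of degree $p$ and with branch link $L'$, and let $J$ be the preimage of $L'$. Its cost is at most $\vol(X)$, so we may assume $J\subset A$. By Proposition~\ref{prop:gap},
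\begin{equation}\label{eq:p}
p>\delta/e(J)\ge\delta/e(A)\ge rqk .
\end{equation}
It remains to show that $J=A$. Suppose not.

Each component of $A$ is invariant under the deck group of $f$. Hence $Y=M\setminus J$ covers the cusped hyperbolic orbifold $O$ obtained by filling $E$ along $n\mu_i$ at the components under $A\setminus J$. The group $\pi_1(O)$ contains a rotation of order $n>6$, so its invariant trace field contains the real irrational number $4\cos^2(\pi/n)$. A non-cocompact arithmetic lattice has an imaginary quadratic invariant trace field. So $O$ is not arithmetic, and by Margulis' theorem the commensurator $\Gamma$ of $\pi_1(O)$ in $\mathrm{PSL}_2(\mathbb C)$ is a lattice; see~\cite{MR}. It contains $\pi_1(O)$ with index at most $k$. It also contains $\pi_1(S^3\setminus L')$, since $Y$ covers $S^3\setminus L'$.

Let $b\subset\mathbb H^3$ be a line covering a singular circle of $O$. Let $t$ be the least positive distance by which an element of $\Gamma$ translates along $b$. Consider any line $b'\in\Gamma b$. The rotations about $b'$ in $\Gamma$ form a group of order at least $n>k$, so one of the non-trivial ones lies in $\pi_1(O)$. Thus $b'$ covers a singular circle of $O$. An element of $\Gamma$ translating along $b'$ by $t$ has a power of exponent at most $k$ in $\pi_1(O)$, so this circle has length at most $kt$. The image of $b'$ in $Y$ is therefore a component of $A\setminus J$ of length at most $qkt$.

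The image of $b$ in $S^3\setminus L'$ is a closed geodesic of length at least $t$. Its preimage in $Y$ has length at least $pt$ and consists of images of lines in $\Gamma b$. Since $A$ has $r$ components, $pt\le rqkt$. This contradicts~\eqref{eq:p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
The first statement is the case $q=1$ of Theorem~\ref{thm:regular}. The figure eight knot complement has systole greater than $1$, and its meridian has $Q=1/(2\sqrt3)$. For $n\ge1500$, the meridian of the axis $A\subset\Sigma_n$ has $Q=n/(2\sqrt3)>420$, so Proposition~\ref{prop:sublink} applies. Since $A$ is connected, it is the preimage of the branch link of every minimiser, up to homeomorphism.
\end{proof}

\subsection{Unbranched covers}

\begin{proof}[Proof of Theorem~\ref{thm:covers}(1)]
By Myers' theorem~\cite{Mye}, applied to the core of a solid torus, there is a hyperbolic two-component link $L$ with linking number one. Let $n\ge Cq^2$ be a multiple of $q$. Send the two meridians to $(1,0)$ and $(1,1)$ in $G=\Z_n\times\Z_q$, and let $N$ be the associated branched cover. Both images have order $n$. The longitude of each component is homologous to the meridian of the other, so both peripheral subgroups map onto $G$. Theorem~\ref{thm:regular} gives $\lv(N)=qn\vol(S^3\setminus L)$.

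The subgroup $0\times\Z_q$ meets $\langle(1,0)\rangle$ and $\langle(1,1)\rangle$ trivially, so it acts freely on $N$. The quotient is $M=\Sigma_n(L)$, which has link volume $n\vol(S^3\setminus L)$.
\end{proof}

\subsection{Examples obtained from the Whitehead link and from $m003$}

\begin{proof}[Proof of Theorem~\ref{thm:compare}(1)]
Let $E$ be the Whitehead link complement, with meridians $\mu_i$ and longitudes $\lambda_i$. Filling along $\mu_1+k\lambda_1$ and $\mu_2$ gives $S^3$, and the cores form a link $L_k$ with complement $E$. Fix a large $n$. By Theorem~\ref{thm:cyclic}, all the manifolds $\Sigma_n(L_k)$ are hyperbolic with link volume $n\vol(E)$.

The homomorphism $H_1(E)\to\Z_n$ with $\mu_1,\mu_2\mapsto1$ kills $\lambda_1$, so it sends the meridians of every $L_k$ to $1$. Hence the $\Sigma_n(L_k)$ are fillings, along distinct slopes, of a single $n$--fold cover of the hyperbolic orbifold obtained by filling $E$ along $n\mu_2$. By (JT2) they have infinitely many different volumes.
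\end{proof}

For the second part we use $Y=m003$, the sister of the figure eight knot complement. It is arithmetic and fibres with fibre a once-punctured torus. Its cusp is hexagonal, and in the geometric basis the boundary of the fibre is $\lambda=(-1,2)$; see~\cite[\S3]{HM}. Filling along $\mu=(0,1)$ gives $L(5,1)$, by~\cite[Table 1]{KRSTT}. The slopes $\mu$ and $\lambda$ meet once, at an angle of $\pi/6$. In the figure eight knot complement, the meridian and longitude are perpendicular.

\begin{proof}[Proof of Theorem~\ref{thm:compare}(2)]
Write $\pi_1(Y)=F\rtimes\langle\mu\rangle$, where $F=\langle a,b\rangle$ is the fibre group and $\lambda=[a,b]$. Conjugation by $\mu$ permutes the finite set $\mathrm{Hom}(F,S_5)$. Let $n$ be a large multiple of the order of this permutation. Let $M'$ be the $n$--fold cyclic cover of $Y$, filled along $\mu^n$. Every transitive homomorphism $F\to S_5$ extends to $\pi_1(M')$ by $\mu^n\mapsto1$, and so defines a 5--fold cover of $M'$.

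Let $M_1$ be the cover given by $F\to\pi_1(L(5,1))=\Z_5\subset S_5$. This is the pullback of $S^3\to L(5,1)$ under the branched covering $M'\to L(5,1)$. So $M_1$ is an $n$--fold cover of $S^3$, branched along a link whose complement covers $Y$ with degree $5$. Hence $\lv(M_1)\le5n\vol(Y)$.

A 5--cycle $c=c^{-1}c^2$ is a commutator in $S_5$, because $c^2$ is conjugate to $c$. Let $M_2$ be a cover for which $\lambda$ maps to a 5--cycle. Then $M_2=X(s)$, where $X\to Y$ is a one-cusped cover of degree $5n$ and $s$ is a lift of $\mu^n$. We have $Q(s)=nQ(\mu)/5$ and $\sys(X)\ge\sys(Y)$, so Proposition~\ref{prop:sublink} applies. In particular $M_2$, $M'$ and $M_1$ are hyperbolic, and $\vol(M_1)=\vol(M_2)$.

Suppose $\lv(M_2)\le\vol(X)=5n\vol(Y)$. By Proposition~\ref{prop:sublink}, $X$ covers a knot complement, with $s$ mapping to a multiple of the meridian. This knot is arithmetic, so it is the figure eight knot by Reid's theorem~\cite{Rei}. A covering of one-cusped manifolds preserves angles on the cusp, and takes the rationally null-homologous slope to the rationally null-homologous slope. So in $X$, the angle between that slope and $s$ is both $\pi/6$ and $\pi/2$. This contradiction shows that $\lv(M_2)>\lv(M_1)$. Varying $n$ gives infinitely many pairs.
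\end{proof}

\section{Sequences of bounded link volume}\label{sec:bounded}

\subsection{Shallow and deep slopes}
A sequence of slopes on a torus is \textbf{shallow} if it is bounded in the Farey graph. Every sequence has a subsequence that is shallow or deep. A sequence of homeomorphisms between two tori is shallow if it takes a fixed slope to a shallow sequence. Homeomorphisms act on Farey graphs by isometries. So shallow sequences of maps are closed under composition and inversion, and they preserve shallow and deep sequences of slopes.

The distance between two slopes is bounded in terms of their intersection number. This has two consequences. First, the intersection numbers of a deep sequence with a shallow one tend to infinity. Second, lifting slopes to a fixed finite cover of the torus preserves both properties.

\subsection{A normal form}
Let $P$ be a pair of pants. A \textbf{block} is a hyperbolic manifold, a solid torus, or $P\times S^1$. By geometrisation, every compact 3--manifold whose boundary consists of tori is a connected sum of unions of blocks along tori.

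\begin{lemma}\label{lem:normal}
Let $W$ be a compact 3--manifold whose boundary consists of tori. Let $\sigma_k$ be a sequence of tuples of slopes on $\partial W$, each coordinate of which is shallow or deep. Let $W_k$ be the result of filling the shallow coordinates. After passing to a subsequence, $W_k$ is a connected sum of manifolds of the following types:
\begin{enumerate}
\item[(a)] two solid tori glued by a shallow sequence of maps;
\item[(b)] a solid torus;
\item[(c)] $T^2\times I$;
\item[(d)] a torus bundle;
\item[(e)] a union along tori of \emph{pieces}. Each piece is a fixed hyperbolic manifold or $P\times S^1$, with some boundary tori filled along shallow slopes. These slopes tend to infinity in the first case, and meet the fibre at least twice in the second.
\end{enumerate}
In \textup{(b)} and \textup{(e)}, the remaining coordinates of $\sigma_k$ are deep as slopes on the fixed blocks.
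\end{lemma}

\begin{proof}
Consider descriptions of $W_k$ as a connected sum of unions of fixed blocks, in which all gluing maps are shallow and the slopes on the free boundary tori are deep. Decomposing $W$ into blocks gives such a description. We simplify it by three moves, passing to subsequences as needed.
\begin{enumerate}
\item If a solid torus is attached to a hyperbolic block along a constant slope, decompose their union into blocks.
\item If a solid torus is attached to $P\times S^1$ along the fibre, their union is a connected sum of two solid tori whose meridians are fibres. Replace it by these.
\item If a solid torus is attached to $P\times S^1$ along a slope meeting the fibre once, their union is $T^2\times I$. The identification of its ends takes fibre to fibre, so it is shallow. If both ends are free, or are glued to each other, set the component aside as type (c) or (d). Otherwise absorb $T^2\times I$ into a neighbouring block.
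\end{enumerate}
The spheres appearing in the first two moves need not separate. In that case we add summands $S^2\times S^1$, which have type (a). All gluing maps remain shallow and all free slopes remain deep.

By (JT3), the first move replaces a hyperbolic block by finitely many blocks, of which the hyperbolic ones have smaller volume. By (JT1) and K\"onig's lemma, it can be applied only finitely often. The other moves reduce the number of blocks $P\times S^1$ and do not change the hyperbolic blocks. So the process stops, and it stops at a description of the required form.
\end{proof}

\begin{lemma}\label{lem:recognise}
In Lemma~\ref{lem:normal}, the following hold for large $k$.
\begin{enumerate}
\item If $W(\sigma_k)=S^3$, then $W_k$ is a possibly empty connected sum of copies of $T^2\times I$.
\item Suppose $W(\sigma_k)\cong X(s_k)$, where $X$ is a fixed cusped hyperbolic manifold and $s_k$ is deep on every cusp. Then $X$ is a summand of $W_k$, and the slopes of $\sigma_k$ on it are $s_k$.
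\item If $W(\sigma_k)$ is a lens space, then it is the filling of a summand of type \textup{(a)}, \textup{(b)} or \textup{(c)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Fill the deep slopes. Summands of types (a), (b) and (c) give manifolds with cyclic fundamental group. In type (b) the order of this group tends to infinity.

In type (e), each piece becomes either a hyperbolic manifold, or a Seifert fibred space whose base is $P$ with some of its boundary circles replaced by cone points. Such a manifold has incompressible boundary, and its fundamental group is not cyclic. So the filled summand has non-cyclic fundamental group. It contains an incompressible torus unless it consists of one piece with no gluings. This proves (1) and (3).

In (2) it follows that $X(s_k)$ is the filling of a single summand. This summand comes from a fixed hyperbolic block $H$, all of whose cusps are filled along slopes tending to infinity. By (JT2) and Mostow rigidity, the homeomorphism with $X(s_k)$ can be chosen to take cores to cores. It restricts to a homeomorphism $H\to X$ that matches the slopes. There are finitely many such maps up to homotopy, so all the slopes on $H$ are deep. Hence none of them was filled in $W_k$, and the summand is $X$.
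\end{proof}

\subsection{A homological obstruction}
Suppose a 3--manifold $Y$ has exactly two boundary tori $T$ and $T'$, and that both inject into $H_1(Y;\Q)$. The image of $H_1(\partial Y;\Q)$ has dimension two, so this identifies $H_1(T';\Q)$ with $H_1(T;\Q)$. For slopes $\beta$ on $T$ and $\beta'$ on $T'$, let $\langle\beta,\beta'\rangle_T$ be the absolute value of their intersection number in $H_1(T;\Q)$.

\begin{proposition}\label{prop:structure}
Let $f_k\colon M_k\to S^3$ be presentations of bounded cost, with branch links $L_k$. After passing to a subsequence, they have the same degree $p$, and $M_k=W(\sigma_k)$ for some $W$ and $\sigma_k$ as in Lemma~\ref{lem:normal}, such that:
\begin{enumerate}
\item every boundary torus of $W_k$ injects into $H_1(W_k;\Q)$;
\item if a summand of $W_k$ has exactly two boundary tori $T$ and $T'$, with slopes $\beta$ and $\beta'$, then $\langle\beta,\beta'\rangle_T\le p$;
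\item if $\partial W_k\neq\emptyset$, then $\vol(S^3\setminus L_k)$ converges to the volume of a hyperbolic link complement in $T^2\times I$.
\end{enumerate}
\end{proposition}

\begin{proof}
The degrees and the volumes are bounded. By (JT1) and (JT2), we may assume that $S^3\setminus L_k$ is obtained by filling some cusps of a fixed hyperbolic manifold $E$, and that its volume converges to $\vol(E)$. Then $S^3=E(\tau_k)$ for a tuple $\tau_k$ of slopes on all cusps. Since $E$ has finitely many covers of bounded degree, we may assume that the restriction of $f_k$ over $E$ is a fixed cover $W\to E$. Then $M_k=W(\sigma_k)$, where $\sigma_k$ consists of the lifts of $\tau_k$.

We may assume that every coordinate of $\tau_k$ is shallow or deep, and its lifts then have the same property. Filling the shallow coordinates gives a branched covering $f_k\colon W_k\to E_k$ that is unbranched on the boundary. By Lemma~\ref{lem:recognise}(1), $E_k$ is a connected sum of copies of $T^2\times I$.

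Let $T$ be a boundary torus of $W_k$, covering its image with degree $b\le p$. Let
\[
\psi\colon H_1(W_k)\to H_1(E_k)\to H_1(T^2\times I)=\Z^2
\]
be given by projection to the summand containing $f_k(T)$. On $H_1(T)$ the map $\psi$ has determinant $\pm b$, which proves (1).

In (2), the tori $T$ and $T'$ have the same image in rational homology. So $\psi$ is non-zero on $H_1(T')$, and $f_k(T')$ lies in the same summand of $E_k$. Thus $\psi(\beta)=a\tau$ and $\psi(\beta')=a'\tau'$, where $a\le b$ and $a'\le p$, and where $\tau$ and $\tau'$ are filling slopes of that summand. The summand fills to $S^3$, so $|\det(\tau,\tau')|\le1$. Therefore $b\,\langle\beta,\beta'\rangle_T\le aa'\le bp$.

For (3), fill all but one of the summands of $E_k$ along $\tau_k$. This exhibits $E$ as a link complement in $T^2\times I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Otherwise some subsequence has bounded link volume. By Lemma~\ref{lem:recognise}(2), $X$ is a summand of the manifold $W_k$ in Proposition~\ref{prop:structure}. Part (1) of that proposition says that every cusp of $X$ injects into $H_1(X;\Q)$, contrary to the hypothesis.
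\end{proof}

All lens spaces have topological volume less than that of the Whitehead link~\cite{KRSTT}. Their link volume behaves differently. Define the \textbf{depth} of a lens space as the distance in the Farey graph between the two meridians of its genus one splitting.

\begin{proposition}\label{prop:lens}
The link volume of a lens space tends to infinity with its depth.
\end{proposition}

\begin{proof}
Take lens spaces of bounded link volume whose depths tend to infinity. Apply Proposition~\ref{prop:structure} and Lemma~\ref{lem:recognise}(3). Type (a) has bounded depth, and type (b) is excluded by Proposition~\ref{prop:structure}(1). In type (c), the fundamental group has order at most $p$ by Proposition~\ref{prop:structure}(2), which leaves finitely many lens spaces.
\end{proof}

\section{Examples obtained from the thickened torus}\label{sec:torus}

Let $\alpha_0,\alpha_0'$ be a basis of $H_1(T^2)$, and let $B\in\mathrm{SL}_2(\Z)$ be hyperbolic. Then $\alpha_k=B^k\alpha_0$ and $\alpha_k'=B^k\alpha_0'$ are deep. Filling the two ends of $T^2\times I$ along them gives $S^3$ for every $k$. Both constructions in this section use these fillings.

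\subsection{Every degree occurs}
Let $v=\volt(T^2\times I)$ be the least volume of a hyperbolic link complement in $T^2\times I$. Such links exist by~\cite{Mye}, and the minimum is attained by (JT1). Let $K$ be a link attaining it, with complement $E$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The lens space $L(5,2)$ is the double branched cover of the figure eight knot, which has the least volume of all hyperbolic links~\cite{CM}. Every presentation of $L(5,2)$ has degree at least two, so all its minimisers have degree two.

Now let $d\ge3$, and choose $B\equiv I \bmod d$. Filling along $\alpha_k$ and $\alpha_k'$ turns $K$ and the two cores into a link $L_k\subset S^3$ with complement $E$. The homomorphism $H_1(E)\to\Z_d$ sending all meridians of $L_0$ to $1$ does the same for every $L_k$. It defines a $d$--fold cover $X\to T^2\times I$ branched along $K$, with two boundary tori $T$ and $T'$. We have
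\[
M_k:=\Sigma_d(L_k)=X(\beta_k,\beta_k'),
\]
where $\beta_k$ and $\beta_k'$ are deep slopes mapping to $d\alpha_k$ and $d\alpha_k'$. This presentation has cost $dv$. Since $T$ covers its image with degree $d$, we have $\langle\beta_k,\beta_k'\rangle_T=d^2/d=d$.

We claim that $X$ is hyperbolic. Consider the orbifold $T^2\times I$ with cone angle $2\pi/d$ along $K$. Its boundary is incompressible. A sphere in it meets $K$ an even number of times. As $d\ge3$, a spherical or Euclidean 2--suborbifold is therefore a torus or a sphere with zero or two cone points. None of these is essential, because $E$ is hyperbolic. The orbifold is not Seifert fibred, since $K$ would then consist of fibres and $E$ would be Seifert fibred. The orbifold theorem~\cite{BLP} proves the claim. In particular $M_k$ is hyperbolic for large $k$.

Suppose that infinitely many $M_k$ have a minimiser of degree other than $d$. Apply Proposition~\ref{prop:structure} to these minimisers, so that they have a common degree $p\ne d$. By Lemma~\ref{lem:recognise}(2), $X$ is a summand of $W_k$, with slopes $\beta_k$ and $\beta_k'$. Part (2) of the proposition gives $p\ge d$, so $p\ge d+1$. By part (3) and the choice of $v$, the costs converge to a number that is at least $(d+1)v$. But they are at most $dv$, a contradiction.
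\end{proof}

\subsection{Double covers}

\begin{proof}[Proof of Theorem~\ref{thm:covers}(2)]
Let $A=S^1\times I$, and let $r$ be a reflection in the first factor. Mark four points of $A$ that form two free orbits of $r$. Let $F\to A$ be the double cover that is branched at these points and trivial over $\partial A$. The reflection $r$ has two lifts. Let $j$ be the one that exchanges the two circles over one component of $\partial A$. Both fixed arcs of $r$ meet that component. So $j$ exchanges the two lifts of each arc, and hence also the two circles over the other component. Thus $j$ is a free, orientation reversing involution.

Choose a curve $c\subset A$ that bounds a disc containing exactly three marked points, such that $c$ and $r(c)$ fill the marked surface. To see that $c$ exists, note that curves of this type are dense in the space of projective measured laminations. Any such curve close enough to a minimal, filling, uniquely ergodic lamination not fixed by $r$ will do. The preimage $\tilde c$ of $c$ bounds a one-holed torus, and the square $T_c^2$ of the Dehn twist about $c$ lifts to $\varphi=T_{\tilde c}$. Put $r'=T_c^{-2}rT_c^2$ and $j'=\varphi^{-1}j\varphi$, and define
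\[
X=F\times[0,1]\,\big/\,(x,0)\sim(jx,0),\ (x,1)\sim(j'x,1).
\]
This is an orientable 3--manifold with two boundary tori. It has a double cover $Z$, made of two copies of $F\times[0,1]$, which is the mapping torus of $jj'$. In turn, $Z$ is a double branched cover of the mapping torus of $rr'=T_{r(c)}^2T_c^2$. The latter is $T^2\times I$, and the branch set $K$ is the closed braid traced by the marked points.

By Thurston's construction~\cite[Theorem 14.1]{FM}, $rr'$ is pseudo-Anosov on the marked annulus. Since all marked points are branch points, its lift $jj'$ is pseudo-Anosov on $F$. So the complement of $K$ and the manifold $Z$ are hyperbolic, and hence so is $X$.

Over each end of $T^2\times I$ lie two boundary tori of $Z$, each mapping homeomorphically. The deck involution of $Z\to X$ exchanges them and covers the elliptic involution of that end. It therefore exchanges the two lifts of any slope. Let $N_k$ be the filling of $Z$ along the lifts of $\alpha_k$ and $\alpha_k'$. The involution extends freely over $N_k$, and the quotient $M_k$ is a filling of $X$ along deep slopes. For large $k$, both manifolds are hyperbolic. Moreover $N_k$ is a double cover of $S^3$ branched along the image of $K$. By (JT2), this link is hyperbolic and
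\[
\lv(N_k)\le2\vol\big((T^2\times I)\setminus K\big).
\]

By Theorem~\ref{thm:obstruction}, it remains to find an essential curve on $\partial X$ that is rationally null-homologous in $X$. Take $x\in\partial F$ and an arc $a\subset F$ from $x$ to $jx=j'x$. The segments $x\times[0,1]$ and $jx\times[0,1]$ form an essential loop $\kappa$ on $\partial X$. The arcs $a\times0$ and $a\times1$ close up to loops $a_0$ and $a_1$ in $X$, and the square $a\times[0,1]$ shows that $[\kappa]=\pm([a_0]-[a_1])$. The classes $2[a_0]$ and $2[a_1]$ are represented by the loops $a+ja$ and $a+j'a$ in $F$. Since $\tilde c$ is null-homologous, $\varphi$ changes every arc by a null-homologous cycle. So these two loops are homologous, and $2[\kappa]=0$.
\end{proof}

Our results do not give an algorithm for link volume, and the lower bounds of Section~\ref{sec:bounded} are not effective. This leaves the following.

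\begin{question}
Is there an algorithm that approximates $\lv(M)$ to a given precision?
\end{question}

\begin{question}
Is the link volume of a lens space bounded below by a positive multiple of its depth?
\end{question}

\end{document}
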